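\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\hd{\dim_{\mathcal H}}
\def\meff{m_{\mathrm{eff}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title[Configuration sets via oscillatory integrals]{Nonempty interior of $k$-point configuration sets\\ via oscillatory integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenleaf, Iosevich and Taylor showed that the $k$-point configuration set of compact sets $E_1,\dots,E_k$ has nonempty interior once the sum of their Hausdorff dimensions exceeds a threshold obtained by dividing the $k$ points into two groups. We give a short, self-contained proof of their theorem, with the same thresholds, which does not use the theory of Fourier integral operators. The frequency dual to the configuration is written as a sum of two variables, and one of these is attached to each group of points. Each dyadic piece of the configuration measure then becomes an ordinary oscillatory integral, which can be estimated by integration by parts. The argument works in every codimension, and also for degenerate configurations of any given corank.
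\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Steinhaus \cite{Steinhaus} proved that the differences of points of a set of positive Lebesgue measure fill out a ball about the origin. For thin sets, which may have measure zero, the model result concerns distances. If $E\subset\R^d$, $d\ge2$, is compact and $\hd(E)>(d+1)/2$, then the distances between points of $E$ form a set of positive measure, by Falconer \cite{Falc}, and this set even contains an interval, by Mattila and Sj\"olin \cite{MS}. Other norms were treated in \cite{IMT}, and general 2-point configurations in \cite{GIT21}.

Greenleaf, Iosevich and Taylor \cite{GIT22} obtained a theorem of this kind for $k$-point configurations, recalled below as Thm.~\ref{thm main}. They divide the $k$ points into two groups and associate to this partition a family of generalized Radon transforms. The first part of their theorem converts assumed $L^2$-Sobolev estimates for the family into a dimensional threshold. The second part assumes only a geometric nondegeneracy condition, and rests on H\"ormander's $L^2$ theory of Fourier integral operators (FIOs) \cite{Hor71}. The subsequent extensions \cite{GIT24,Pham,PP,GPPP} also rely on FIO estimates.

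The purpose of this paper is to give a simpler proof of both parts. Apart from textbook Fourier analysis, it uses only Frostman's lemma. Before describing it, we state two results which show the kind of conclusion at issue. Neither is new, but in Sec.~\ref{sec examples} each is reduced to a few lines of linear algebra at a single point.

\begin{theorem}[Strongly pinned volumes]\label{thm volumes}
Let $d\ge2$ and $x^0\in\R^d$. For every compact $E\subset\R^d$ with $\hd(E)>d-1+\frac1d$, the numbers $|\det[x^1-x^0,\dots,x^d-x^0]|$, with $x^1,\dots,x^d\in E$, cover an interval.
\end{theorem}

This is \cite[Thm.~1.2]{GIT22} for $d\ge3$; the planar case is contained in work of Palsson and Psaromiligkos \cite{PP}. The next result is \cite[Thm.~1.7]{GIT22}.

\begin{theorem}[Dot products of differences]\label{thm dot}
Let $d\ge1$. For every compact $E\subset\R^d$ with $\hd(E)>\frac d2+\frac14$, the numbers $(x^1-y^1)\cdot(x^2-y^2)$, with $x^1,x^2,y^1,y^2\in E$, cover an interval.
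\end{theorem}

The idea of the proof is as follows. Let $\Phi(x,y)\in\R^p$ be the configuration function, with $x$ and $y$ the two groups of points. Fourier inversion produces the phase $\theta\cdot\Phi(x,y)$, in which $\theta\in\R^p$ belongs to neither group. We write $\theta=\xi+\eta$, and attach $\xi$ to $x$ and $\eta$ to $y$. The mixed Hessian of
\begin{equation}\label{eqn lift}
\Psi(\xi,x;\eta,y)=(\xi+\eta)\cdot\Phi(x,y)
\end{equation}
has maximal rank exactly when the nondegeneracy condition of \cite{GIT22} holds. One elementary estimate for oscillatory integrals, Lemma~\ref{lem osc}, then gives the second part of the theorem. No Radon transforms or symbol calculus appear, and uniformity in the value of the configuration comes for free. A loss of rank is repaired by adding dummy variables which carry a point mass, so the same lemma also replaces the degenerate FIO estimate used in \cite{GIT22}.

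For the first part, where the Sobolev estimate is a hypothesis, we keep the duality argument of \cite{GIT22} but shorten it by smoothing the measures instead of the operators. The tensor products of Sobolev spaces, the convergence of regularized symbols and the separate proof of positive Lebesgue measure are then not needed.

Several of the ingredients come from earlier work. The integration by parts in Lemma~\ref{lem osc} is H\"ormander's $TT^*$ argument for oscillatory integral operators \cite{Hor73}, here run against Frostman measures. The closest precedent known to us for \eqref{eqn lift} is the phase $x_0y_0\Phi(x,y)$, used by Stein to study averages over hypersurfaces; see \cite[Ch.~XI]{Stein} and \cite[Ch.~8]{SS}. That device is for $p=1$, and \eqref{eqn lift} is an additive variant which works for every $p$. For $p=1$ the resulting matrix is the rotational curvature matrix of Phong and Stein \cite{PS}, applied to Falconer-type problems in \cite{EIT}. For general $p$ it is the augmented mixed Hessian of Greenleaf, Palsson, Pham and Psaromiligkos \cite{GPPP}, who use its rank together with FIO estimates; see also Pham \cite{Pham} for related rank conditions.

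\section{$k$-point configuration sets}\label{sec kpoint}

We use the framework of \cite{GGIP,GIT22}. Let $X^1,\dots,X^k$ and $T$ be smooth manifolds of dimensions $d_1,\dots,d_k$ and $p$, and let $\Phi$ be a smooth submersion from $X=X^1\times\dots\times X^k$ to $T$. For nonempty compact sets $E_i\subset X^i$, the \emph{configuration set} is
$$\Delta_\Phi(E_1,\dots,E_k)=\Phi(E_1\times\dots\times E_k).$$

A partition $\sigma=(\sigma_L|\sigma_R)$ of $\{1,\dots,k\}$ into two nonempty sets identifies $X$ with a product $X_L\times X_R$, whose factors have dimensions $d_L$ and $d_R$. We write its points as $(x,y)$. The \emph{double fibration condition} $(DF)_\sigma$ asks that each level set $Z_t=\Phi^{-1}(t)$ project submersively to both factors.

Fix $\chi\in C_0^\infty(X)$ equal to $1$ on $E_1\times\dots\times E_k$. The \emph{generalized Radon transform} $\mathcal R_t^\sigma$ has kernel $\chi(x,y)\,\delta(\Phi(x,y)-t)$. This means that, for smooth functions $f$ on $X_L$ and $g$ on $X_R$,
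\begin{equation}\label{eqn radon}
t\mapsto\langle\mathcal R_t^\sigma g,f\rangle\quad\text{is the density of the pushforward}\quad\Phi_*\big(\chi f(x)g(y)\,dx\,dy\big).
\end{equation}
The density is smooth, because locally the components of $\Phi$ are part of a coordinate system. Here $dx,dy,dt$ are smooth positive densities. Their choice does not affect local Sobolev estimates, and in charts we take them to be Lebesgue measure. Put $\meff=\frac12(p-\min(d_L,d_R))$. One says that the $\mathcal R_t^\sigma$ \emph{lose at most $\beta^\sigma\ge0$ derivatives} if, for each $r\in\R$,
\begin{equation}\label{eqn loss}
\mathcal R_t^\sigma:L^2_r(X_R)\to L^2_{r-\meff-\beta^\sigma}(X_L)\quad\text{with norm bounded uniformly in }t.
\end{equation}

In local coordinates, the \emph{canonical relation} of $\mathcal R_t^\sigma$ is
$$C_t^\sigma=\big\{(x,\Phi_x^T\theta;\,y,-\Phi_y^T\theta):(x,y)\in Z_t,\ \theta\in\R^p\setminus0\big\}.$$
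It is \emph{nondegenerate} if its projections $\pi_L$ and $\pi_R$ to $T^*X_L$ and $T^*X_R$ have differentials of maximal rank everywhere. The following is \cite[Thm.~5.2]{GIT22}; the case $k=3$ gives \cite[Thm.~2.1]{GIT22}.

\begin{theorem}\label{thm main}
(i) Suppose that, for some partition $\sigma$, both $(DF)_\sigma$ and \eqref{eqn loss} hold, and
\begin{equation}\label{eqn thresh}
\sum_{i=1}^k\hd(E_i)>\max(d_L,d_R)+p+2\beta^\sigma.
\end{equation}
Then $\Delta_\Phi(E_1,\dots,E_k)$ has nonempty interior.

(ii) Let $X^1=\dots=X^k$ and let $E\subset X^1$ be compact. Suppose that, for some partition $\sigma$, the $C_t^\sigma$ are nondegenerate and $\hd(E)>\frac1k(\max(d_L,d_R)+p)$. Then $\Delta_\Phi(E,\dots,E)$ has nonempty interior.
\end{theorem}

Since $\sigma$ is arbitrary, the thresholds may be minimized over the admissible partitions, which is how they are written in \cite{GIT22}.

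We obtain (ii) from a criterion involving one matrix at one point. In local coordinates, define the $(p+d_L)\times(p+d_R)$ matrix
$$H^\sigma(x,y,\theta)=\begin{bmatrix}0&\Phi_y\\ \Phi_x^T&(\theta\cdot\Phi)_{xy}\end{bmatrix}.$$
Frostman measures are recalled in Sec.~\ref{subsec frost}.

\begin{theorem}\label{thm rank}
Let $\mu_i$ be an $s_i$-Frostman measure on $E_i$, $1\le i\le k$, and let $z_0\in\supp\mu_1\times\dots\times\supp\mu_k$. Suppose that, for some partition $\sigma$,
$$\rank H^\sigma(z_0,\theta)\ge q\ \text{ for all }\theta\ne0,\qquad\text{and}\qquad \sum_{i=1}^k s_i>d_L+d_R+2p-q.$$
Then $\Delta_\Phi(E_1,\dots,E_k)$ has nonempty interior. Here $\Phi$ need only be smooth near $z_0$, and need not be assumed to be a submersion.
\end{theorem}

\section{Background material}\label{sec background}

\subsection{Frostman measures}\label{subsec frost}

For $s\ge0$, call a nonzero positive Radon measure $\mu$ on $\R^d$ \emph{$s$-Frostman} if $\mu(B(x,\rho))\lesssim\rho^s$ for all $x$ and all $\rho>0$. Lebesgue measure is $d$-Frostman, a point mass is $0$-Frostman, and exponents add when one takes products. Frostman's lemma \cite[Thm.~8.8]{Mat} states that a compact set $E\subset\R^d$ supports an $s$-Frostman measure whenever $0<s<\hd(E)$.

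If $E$ is a nonempty compact subset of a manifold, an $s$-Frostman measure on $E$ will mean one supported in a compact piece of $E$ lying in a single chart. Since $E$ is a finite union of such pieces, there is one whenever $s<\hd(E)$, and also for $s=0$. Hence, whenever $\sum\hd(E_i)$ exceeds a threshold, there are $s_i$-Frostman measures on the $E_i$ with $\sum s_i$ exceeding it too.

For Thm.~\ref{thm main}(i) we also need the standard fact that a finite $s$-Frostman measure on $\R^d$ satisfies
\begin{equation}\label{eqn sob}
\mu\in L^2_r(\R^d)\quad\text{for all }r<(s-d)/2.
\end{equation}
To see this, sum over dyadic $\lambda\ge1$ using
$$\int e^{-|\xi|^2/\lambda^2}|\hat\mu(\xi)|^2\,d\xi=c\lambda^d\iint e^{-\lambda^2|x-x'|^2/4}\,d\mu(x)\,d\mu(x')\lesssim\lambda^{d-s}.$$

\subsection{An oscillatory integral estimate}\label{subsec osc}

\begin{lemma}\label{lem osc}
Let $\Psi(u,v)$ be smooth and real on an open set $\Omega\subset\R^M\times\R^N$, let $A\in C_0^\infty(\Omega)$, and suppose that $\rank\Psi_{uv}\ge q$ on $\supp A$. Let $\mu$ be $a$-Frostman on $\R^M$ and let $\omega$ be $b$-Frostman on $\R^N$. Then
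$$\Big|\iint e^{i\lambda\Psi(u,v)}A(u,v)f(u)g(v)\,d\mu(u)\,d\omega(v)\Big|\le C\lambda^{(M+N-q-a-b)/2}$$
for all $\lambda\ge1$ and all Borel functions with $|f|,|g|\le1$, where $C$ is independent of $\lambda$, $f$ and $g$.
\end{lemma}

\begin{proof}
By a partition of unity, it suffices to treat amplitudes supported in a sufficiently small product of balls $U\times V$ about a point $(u_0,v_0)$ at which $\rank\Psi_{uv}\ge q$.

\emph{Step 1: We may assume that $q=N$.} Choose a linear map $P:\R^N\to\R^{N-q}$ which is injective on the kernel of $\Psi_{uv}(u_0,v_0)$. Introduce a variable $w\in\R^{N-q}$ and make the replacements
$$u\to(u,w),\qquad \Psi\to\Psi+w\cdot Pv,\qquad \mu\to\mu\times\delta_0,$$
multiplying $A$ by a cutoff in $w$ equal to $1$ at $0$. The integral and the exponents $a,b$ are unchanged, $M$ becomes $M+N-q$, and the mixed Hessian becomes injective. It is therefore enough to prove the bound $C\lambda^{(M-a-b)/2}$ when $\Psi_{uv}(u_0,v_0)$ is injective.

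\emph{Step 2: Lebesgue measure in $u$.} Let
$$F(u)=\int e^{i\lambda\Psi(u,v)}A(u,v)g(v)\,d\omega(v).$$
Expanding the square gives $\int|F|^2\,du\le\int_V\int_V|K(v,v')|\,d\omega(v)\,d\omega(v')$, where
$$K(v,v')=\int e^{i\lambda(\Psi(u,v)-\Psi(u,v'))}A(u,v)\overline{A(u,v')}\,du.$$
For $v\ne v'$, the phase is $\lambda|v-v'|\phi(u)$, with
$$\phi(u)=\int_0^1\Psi_v\big(u,v'+\tau(v-v')\big)\cdot\frac{v-v'}{|v-v'|}\,d\tau.$$
Each derivative of $\phi$ is bounded on $U$, uniformly in $v,v'$. Also $|\nabla\phi|\ge c>0$, because on $U\times V$ the matrix $\Psi_{uv}$ is close to a fixed injective matrix. Integrating by parts $L>b$ times with the vector field $|\nabla\phi|^{-2}\nabla\phi\cdot\nabla$, and using also the trivial bound, we get $|K(v,v')|\lesssim(1+\lambda|v-v'|)^{-L}$. Summing over dyadic annuli about $v$,
\begin{equation}\label{eqn L2}
\int|F|^2\,du\lesssim\omega(V)\sum_{j\ge0}2^{-jL}(2^j/\lambda)^b\lesssim\lambda^{-b}.
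\end{equation}

\emph{Step 3: The measure $\mu$.} The function $\lambda^{-|\alpha|}\partial^\alpha F$ has the same form as $F$, with amplitude $(i\Psi_u+\lambda^{-1}\partial_u)^\alpha A$. This amplitude is bounded in $C^\infty$ for $\lambda\ge1$, so \eqref{eqn L2} holds for $\lambda^{-|\alpha|}\partial^\alpha F$ as well. Tile $\R^M$ by cubes $Q$ of side $1/\lambda$. The bound $\mu(Q)\lesssim\lambda^{-a}$ and the Sobolev inequality, rescaled from the unit cube, give
$$\int|F|^2\,d\mu\le\sum_Q\mu(Q)\sup_Q|F|^2\lesssim\lambda^{M-a}\sum_{|\alpha|\le M}\sum_Q\int_Q\big|\lambda^{-|\alpha|}\partial^\alpha F\big|^2\,du\lesssim\lambda^{M-a-b}.$$
Finally, $|\int Ff\,d\mu|\le\mu(U)^{1/2}\|F\|_{L^2(\mu)}$.
\end{proof}

\subsection{The meaning of nondegeneracy}\label{subsec nondeg}

The corank of a linear map is the amount by which its rank falls short of the maximum possible.

\begin{lemma}\label{lem corank}
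At the point of $C_t^\sigma$ with parameters $(x,y,\theta)$, the corank of $D\pi_L$ is $\min(d_L,d_R)+p-\rank H^\sigma(x,y,\theta)$.
\end{lemma}

\begin{proof}
The tangent vectors to $C_t^\sigma$ are the triples $(\dot x,\dot y,\dot\theta)$ with $\Phi_x\dot x+\Phi_y\dot y=0$, and $\pi_L=(x,\Phi_x^T\theta)$. So the kernel of $D\pi_L$ is given by
$$\dot x=0,\qquad\Phi_y\dot y=0,\qquad\Phi_x^T\dot\theta+(\theta\cdot\Phi)_{xy}\,\dot y=0.$$
This is the kernel of $H^\sigma$, of dimension $p+d_R-\rank H^\sigma$. As $\dim C_t^\sigma=d_L+d_R$, the rank of $D\pi_L$ is $d_L-p+\rank H^\sigma$. The maximum possible is $\min(2d_L,d_L+d_R)$.
\end{proof}

\section{Proofs of the general theorems}\label{sec proofs}

Let $\mu_i$ be $s_i$-Frostman measures on the $E_i$, and let $z_0$ be a point of the product of their supports. Restricting each $\mu_i$ to a small ball about the corresponding component of $z_0$ leaves it $s_i$-Frostman. We may therefore work in charts, with $\Phi$ taking values in $\R^p$, and assume that the product measure is supported as close to $z_0$ as we wish.

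Given $\sigma$, write the product measure as $\mu_L\times\mu_R$. The factors are Frostman, with exponents $s_L$ and $s_R$ satisfying $s_L+s_R=\sum s_i$. The \emph{configuration measure}
$$\nu=\Phi_*(\mu_L\times\mu_R)$$
is positive, nonzero and supported in $\Delta_\Phi(E_1,\dots,E_k)$. If it has a continuous density, then the set on which the density is positive is a nonempty open subset of $\Delta_\Phi(E_1,\dots,E_k)$. Thus it suffices in each case to find continuous functions $\nu_j$ which tend to $\nu$ as distributions and are uniformly Cauchy.

\subsection{Proof of Thm.~\ref{thm rank}}\label{subsec rank proof}

Fix $\varphi\in C_0^\infty(\R^p)$ equal to $1$ near $0$, and let $\psi(\theta)=\varphi(\theta)-\varphi(2\theta)$. The support of $\psi$ is compact and omits $0$, and rank is lower semicontinuous. So, after localizing as above, there is a smooth, compactly supported $\zeta(x,y)$, equal to $1$ on $\supp(\mu_L\times\mu_R)$, such that $\rank H^\sigma\ge q$ on $\supp\zeta\times\supp\psi$. Define
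$$\nu_j(t)=(2\pi)^{-p}\iiint e^{i\theta\cdot(\Phi(x,y)-t)}\varphi(2^{-j}\theta)\,d\theta\,d\mu_L(x)\,d\mu_R(y).$$
This is the convolution of $\nu$ with an approximate identity, so it is continuous and tends to $\nu$. With $\lambda=2^j$,
\begin{equation}\label{eqn piece}
\nu_j(t)-\nu_{j-1}(t)=\Big(\frac\lambda{2\pi}\Big)^p\iiint e^{i\lambda\theta\cdot(\Phi(x,y)-t)}\psi(\theta)\zeta(x,y)\,d\theta\,d\mu_L(x)\,d\mu_R(y).
\end{equation}

Choose $\gamma\in C_0^\infty(\R^p)$ with $\int\gamma=1$, and split the variable $\theta$ by the identity
$$\int h(\theta)\,d\theta=\iint h(\xi+\eta)\gamma(\xi)\,d\xi\,d\eta.$$
The integral in \eqref{eqn piece} becomes the one in Lemma~\ref{lem osc}, with
\begin{gather*}
u=(\xi,x),\qquad v=(\eta,y),\qquad \mu=d\xi\times\mu_L,\qquad\omega=d\eta\times\mu_R,\\
\Psi=(\xi+\eta)\cdot\Phi(x,y),\qquad A=\gamma(\xi)\psi(\xi+\eta)\zeta(x,y),\\
f(u)=e^{-i\lambda t\cdot\xi},\qquad g(v)=e^{-i\lambda t\cdot\eta}.
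\end{gather*}
Note that $t$ enters only through $f$ and $g$, and that $\Psi_{uv}=H^\sigma(x,y,\xi+\eta)$ has rank at least $q$ on $\supp A$. Since $M-a=d_L-s_L$ and $N-b=d_R-s_R$, the lemma gives
\begin{equation}\label{eqn decay}
\sup_t|\nu_j(t)-\nu_{j-1}(t)|\lesssim\lambda^{p+(d_L+d_R-q-s_L-s_R)/2}=2^{-j\kappa},
\end{equation}
where $2\kappa=\sum s_i-(d_L+d_R+2p-q)>0$. Hence the $\nu_j$ are uniformly Cauchy. \qed

\subsection{Proof of Thm.~\ref{thm main}(ii)}\label{subsec ii}

We prove more. Allow the $X^i$ and $E_i$ to be different, and suppose only that $D\pi_L$ has corank at most $l$ on every $C_t^\sigma$. By Lemma~\ref{lem corank}, the rank hypothesis of Thm.~\ref{thm rank} holds at every point with $q=\min(d_L,d_R)+p-l$. By Frostman's lemma and Thm.~\ref{thm rank}, the configuration set has nonempty interior whenever
\begin{equation}\label{eqn corank}
\sum_{i=1}^k\hd(E_i)>d_L+d_R+2p-q=\max(d_L,d_R)+p+l.
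\end{equation}
Part (ii) is the case $l=0$, $E_1=\dots=E_k=E$. \qed

\begin{remark}
Condition \eqref{eqn corank} is \eqref{eqn thresh} with $\beta^\sigma=l/2$, the loss supplied by the FIO estimate quoted in \cite[Thm.~3.1]{GIT22}. That estimate is the only source of \eqref{eqn loss} in the applications in \cite{GIT22}, so \eqref{eqn corank} can replace it in all of them.
\end{remark}

\subsection{Proof of Thm.~\ref{thm main}(i)}\label{subsec i}

Choose the $\mu_i$ so that $\sum s_i$ exceeds the right side of \eqref{eqn thresh}. With $m=\meff+\beta^\sigma$, this says that
$$m<\tfrac12(s_L-d_L)+\tfrac12(s_R-d_R).$$
By \eqref{eqn sob}, there is then an $r$ with $\mu_R\in L^2_r$ and $\mu_L\in L^2_{m-r}$. Let $g_j$ and $f_j$ be mollifications of $\mu_R$ and $\mu_L$, supported in fixed compact subsets of the charts. They converge in these two spaces, and also weakly as measures. Put
$$\nu_j(t)=\langle\mathcal R_t^\sigma g_j,f_j\rangle.$$
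By \eqref{eqn radon}, the $\nu_j$ are continuous and tend weakly to $\Phi_*(\chi\,\mu_L\times\mu_R)=\nu$. By \eqref{eqn loss},
$$\sup_t|\nu_j(t)-\nu_n(t)|\lesssim\|g_j-g_n\|_{L^2_r}\|f_j\|_{L^2_{m-r}}+\|g_n\|_{L^2_r}\|f_j-f_n\|_{L^2_{m-r}},$$
which tends to $0$ as $j,n\to\infty$. \qed

\section{Proofs of the theorems on specific configurations}\label{sec examples}

In both examples $p=1$ and $d_L\ge d_R$. For $h\in\R^{d_R}$, write $\partial_h\Phi=\Phi_yh$. The matrix $H^\sigma(z_0,\theta)$, $\theta\neq0$, is injective provided that, at $z_0$,
\begin{equation}\label{eqn test}
\nabla_x\Phi\ne0,\quad\text{and}\quad\nabla_x\partial_h\Phi\notin\R\,\nabla_x\Phi\ \text{ whenever }h\ne0\text{ and }\partial_h\Phi=0.
\end{equation}
In that case $q=d_R+1$, and the threshold for $\sum s_i$ in Thm.~\ref{thm rank} is $d_L+1$.

\subsection{Strongly pinned volumes}

To prove Thm.~\ref{thm volumes}, translate $x^0$ to the origin and let $\Phi=\det[x^1,\dots,x^{d-1},y]$, so that $d_L=d(d-1)$ and $d_R=d$. Take an $s$-Frostman measure on $E$ with $s>d-1+\frac1d$, that is, $ds>d_L+1$. It gives no mass to hyperplanes, so its support contains a basis. This provides a point $z_0$ with $\Phi\ne0$, and $\nabla_x\Phi\ne0$ there by homogeneity.

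If $h\ne0$ and $\partial_h\Phi=\det[x^1,\dots,x^{d-1},h]=0$, then $h=\sum_{i<d} c_ix^i$ with some $c_j\ne0$. Moving $x^j$ in the direction $y$ leaves $\Phi$ fixed, but changes $\partial_h\Phi$ at the rate $-c_j\Phi\ne0$. Thus \eqref{eqn test} holds, and the values of $\Phi$, hence those of $|\Phi|$, cover an interval. \qed

\subsection{Dot products of differences}

To prove Thm.~\ref{thm dot}, let $x=(x^1,x^2)$, $y=(y^1,y^2)$ and $z=x-y$. Then $\Phi=\frac12Jz\cdot z$, where $J$ exchanges the two factors of $\R^d\times\R^d$, and $d_L=d_R=2d$. Take an $s$-Frostman measure on $E$ with $4s>2d+1$. Its support has more than one point, so we can choose $z_0$ with $x^1=x^2\ne y^1=y^2$, and there $\Phi\ne0$.

We have $\nabla_x\Phi=Jz\ne0$ and $\nabla_x\partial_h\Phi=-Jh$. If $h\ne0$ and these are parallel, then $h=cz$ with $c\neq0$, so that $\partial_h\Phi=-2c\Phi\ne0$. Thus \eqref{eqn test} holds. \qed

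\section{Final comments}\label{sec comments}

The proof of Thm.~\ref{thm rank} gives two refinements. First, $\nu_j-\nu_{j-1}$ has frequencies $O(2^j)$, so \eqref{eqn decay} and Bernstein's inequality show that the density of the localized configuration measure is H\"older continuous of every order less than $\min(\kappa,1)$.

Second, the partition may depend on $\theta$. It is enough that for each $\theta\ne0$ there be some $\sigma$ with
$$\sum_{i=1}^k s_i>d_1+\dots+d_k+2p-\rank H^\sigma(z_0,\theta).$$
Indeed, by semicontinuity the same $\sigma$ works near $(z_0,\theta)$. One writes $\psi$ as a finite sum of functions with small supports, and estimates each resulting term of \eqref{eqn piece} using its own partition. This recovers the microlocal partition optimization of \cite{GIT24} in the case where the losses are determined by coranks.

We have not lowered the thresholds of \cite{GIT22}. Nor does Lemma~\ref{lem osc} capture the smaller losses known for special singularities, such as folds \cite{GS}; those estimates can still be used through Thm.~\ref{thm main}(i).

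\end{document}
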